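\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\bu}{\breve u}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{addendum}{Addendum}

\title{A short proof of the Bernard--Buffoni\\ interpolation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
Abstract:
Bernard and Buffoni showed that, for the cost defined by a Lagrangian action on a compact manifold, all the interpolations between two measures follow one locally Lipschitz vectorfield, inside the set where a $C^1$ sub-solution of the Hamilton-Jacobi equation fails to be strict. We give a short proof of their full statement, with its uniform Lipschitz bound. The main simplification is an explicit formula for a strict sub-solution.

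\bigskip
\noindent
R\'esum\'e:
Bernard et Buffoni ont montr\'e que, pour le co\^ut d\'efini par une action lagrangienne sur une vari\'et\'e compacte, toutes les interpolations entre deux mesures suivent un m\^eme champ de vecteurs localement lipschitzien, dans l'ensemble o\`u une sous-solution $C^1$ de l'\'equation de Hamilton-Jacobi n'est pas stricte. Nous donnons une preuve courte de leur \'enonc\'e complet, avec sa borne lipschitzienne uniforme. La simplification principale est une formule explicite pour une sous-solution stricte.

\newpage

Suppose that mass is moved optimally on a compact manifold during the time interval $[0,T]$, the cost of a move being the least action of a Lagrangian. The main result of Bernard and Buffoni \cite[Theorem A]{BB} describes what happens at intermediate times. The particles follow a family of extremals which do not meet, and their velocity is a locally Lipschitz function of position and time. The region $\mT$ swept by this family is exactly the set where a certain $C^1$ sub-solution of the Hamilton-Jacobi equation satisfies the equation.

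The original proof has two substantial parts. The first produces the sub-solution. As in the work of Fathi and Siconolfi \cite{FS}, one finds a Lipschitz sub-solution which is strict outside $\mT$ and then smooths it. For this, a potential is built as an infinite sum of perturbations, each obtained by a compactness argument. The Hamilton-Jacobi equation of the perturbed Lagrangian is solved, and Theorem 9.2 of \cite{FS} is applied to the solution. The second part identifies interpolations with the minimizers of a variational problem on currents. These are described using the sub-solution and a representation theorem for the transport equation.

It is now known that currents can be avoided. Villani \cite[Chapters 7 and 8]{Vi} represents interpolations by measures on curves, through repeated gluing and a passage to the limit, and gets Lipschitz regularity from Mather's shortening lemma. Fathi and Figalli \cite{FF} study interpolations by means of semi-concavity. To our knowledge neither text constructs the strict $C^1$ sub-solution. Massart's time-periodic version of that construction \cite{Mas} keeps both the auxiliary potential and the approximation theorem of \cite{FS}. For the autonomous equation, Bernard \cite{Be} reaches the better regularity $C^{1,1}$ by composing the two Lax-Oleinik semi-groups, and obtains strictness by summing a dense sequence of sub-solutions. Metsch \cite{Me} has recently applied this regularization to Lorentzian transport at fixed intermediate times.

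The present proof rests on the following observation. Let $u\geq\bu$ be the forward and backward solutions generated by an optimal Kantorovich pair. They agree exactly on $\mT$. By convexity of the Hamiltonian, the function
$$
w=\Big(1-\frac tT\Big)u+\frac tT\,\bu
\qquad\text{satisfies}\qquad
\partial_tw+H(x,\partial_xw,t)\leq-\frac{u-\bu}{T}
$$
almost everywhere. So $w$ is already strict outside $\mT$, and a single mollification, with a radius small compared to $u-\bu$, makes it $C^1$. The estimate which gives continuity of the derivative along $\mT$ also gives the Lipschitz vectorfield. Interpolations are then described by one duality inequality, without currents or gluing. Apart from textbook analysis, we use only Tonelli's theorem and Kantorovich duality.

We have not found the formula for $w$ in the literature. Its closest relatives are the convex combinations with constant weights of \cite{FS,Be}, and above all the average of forward and backward Lax-Oleinik images used by Bernard and Zavidovique \cite{BZ} in discrete time. Here strictness comes from the derivative of the weights. The other ingredients are known, and we prove them in the form we need. The pair $(u,\bu)$ and its contact set are taken from \cite{BB}, where they adapt ideas of Fathi \cite{Fa}. Lemma \ref{support} is the classical semi-concavity argument, see \cite{CS,FF}, and Proposition \ref{lip} is a variant of Fathi's criterion for a Lipschitz derivative \cite{Fa}. Mollifiers of variable radius are a standard tool, see \cite{HPR}. The description of interpolations by measures on curves is that of \cite{Vi}.

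\section{Introduction}

This section fixes the setting, recalls the two classical results we rely on, and states the theorem. A few elementary conventions are collected in the appendix.

\subsection{Lagrangian and cost}

Let $M$ be a compact connected manifold without boundary, and let $T>0$. As in \cite{BB}, the Lagrangian $L(x,\dot x,t)$ belongs to $C^2(TM\times[0,T],\R)$ and satisfies three hypotheses.

\smallskip\noindent
\textbf{convexity} The Hessian of $L$ in $\dot x$ is everywhere positive definite.

\noindent
\textbf{superlinearity} For each $(x,t)$, $L(x,\dot x,t)/|\dot x|\to\infty$ as $|\dot x|\to\infty$.

\noindent
\textbf{completeness} The Euler-Lagrange flow $\psi_s^t:TM\to TM$ is defined for all $s,t\in[0,T]$.

\smallskip
Solutions of the Euler-Lagrange equation are called extremals, and we always extend them to $[0,T]$. The Hamiltonian $H(x,p,t)=\max_{\dot x}\big(p\cdot\dot x-L(x,\dot x,t)\big)$ is $C^2$ and convex in $p$. The momentum of an extremal $\gamma$ is $p_\gamma(t)=\partial_{\dot x}L(\gamma(t),\dot\gamma(t),t)$, and $\dot\gamma(t)=\partial_pH(\gamma(t),p_\gamma(t),t)$.

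To avoid charts, we embed $M$ in some $\R^n$ and identify $T_x^*M$ with $T_xM\subset\R^n$ by the scalar product. We fix $\delta>0$ such that the nearest point projection $\Pi$ onto $M$ is a smooth submersion near the closed $\delta$-neighborhood of $M$. For $x\in M$, the map $d\Pi_x$ is the orthogonal projection onto $T_xM$. A constant is called \emph{uniform} if it depends only on $L$, $T$ and these choices.

Completeness and the continuity of the flow have the following consequence: the extremals whose speed or momentum is at most $R$ at some time form a bounded subset of $C^2([0,T],\R^n)$.

All curves are absolutely continuous. For $0\leq s<t\leq T$ we set
$$
A_s^t(\gamma)=\int_s^tL(\gamma(\sigma),\dot\gamma(\sigma),\sigma)\,d\sigma,
\qquad
c_s^t(x,y)=\min_{\gamma(s)=x,\ \gamma(t)=y}A_s^t(\gamma).
$$
\emph{Tonelli's theorem} states that, under our hypotheses, this minimum is attained and every minimizer is a $C^2$ extremal. See \cite{Ma}; the periodicity in time assumed there plays no role on a compact interval.

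\begin{lem}\label{cost}
For fixed $s<t$, the minimizers are bounded in $C^2$ and the cost $c_s^t$ is Lipschitz.
\end{lem}

\begin{proof}
Comparison with geodesics bounds $c_s^t$ from above. Since $L\geq|\dot x|-\max_{|p|\leq1}H$, each minimizer has bounded speed at some time, which gives the first claim. Let $\gamma$ be a minimizer from $x$ to $y$. For $(x',y')$ close to $(x,y)$, let $h$ be the affine function with $h(s)=x'-x$ and $h(t)=y'-y$. The curve $\Pi(\gamma+h)$ joins $x'$ to $y'$, and its action is $c_s^t(x,y)+O(|x'-x|+|y'-y|)$.
\end{proof}

\subsection{Kantorovich duality}

A plan between two probability measures $\nu$ and $\nu'$ on $M$ is a probability measure $\eta$ on $M\times M$ with these marginals. We write $C_s^t(\nu,\nu')$ for the minimum of $\int c_s^t\,d\eta$ over all such plans, and call the minimizers optimal. They exist by compactness. By convention $C_t^t(\nu,\nu)=0$.

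Let $\mu_0$ and $\mu_T$ be probability measures on $M$. \emph{Kantorovich duality} \cite[Theorem 5.10]{Vi} provides two functions $\phi_0,\phi_1:M\to\R$ such that
\begin{equation}\label{pair}
\phi_1(y)=\min_x\big(\phi_0(x)+c_0^T(x,y)\big),\qquad
\phi_0(x)=\max_y\big(\phi_1(y)-c_0^T(x,y)\big),
\end{equation}
and
\begin{equation}\label{dual}
C_0^T(\mu_0,\mu_T)=\int\phi_1\,d\mu_T-\int\phi_0\,d\mu_0.
\end{equation}
By \eqref{pair} and Lemma \ref{cost}, both are Lipschitz with a uniform constant.

\subsection{Interpolations}

An interpolation between $\mu_0$ and $\mu_T$ is a family $(\mu_t)_{t\in[0,T]}$ of probability measures on $M$, with these end values, such that
$$
C_{t_1}^{t_3}(\mu_{t_1},\mu_{t_3})=C_{t_1}^{t_2}(\mu_{t_1},\mu_{t_2})+C_{t_2}^{t_3}(\mu_{t_2},\mu_{t_3})
\qquad\text{whenever } t_1\leq t_2\leq t_3.
$$
We set $N=M\times{]0,T[}$ and $N_\epsilon=M\times[\epsilon,T-\epsilon]$. To a family $\mF$ of extremals we attach the sets
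\begin{gather*}
\mT_t=\{\gamma(t):\gamma\in\mF\},\qquad
\tilde\mT_t=\{(\gamma(t),\dot\gamma(t)):\gamma\in\mF\},\\
\mT=\{(x,t)\in N:x\in\mT_t\}.
\end{gather*}

\begin{thmA}[Bernard and Buffoni]
Any two probability measures $\mu_0$ and $\mu_T$ on $M$ are joined by an interpolation. Moreover, there are a vectorfield $X$, a family $\mF$ of minimizing extremals and a function $v$ such that the following holds for every interpolation $(\mu_t)$ between them.

\smallskip\noindent
\textbf{Eulerian description:}
The vectorfield $X:N\to TM$ is bounded and locally Lipschitz. Its flow $\Psi_s^t$ satisfies $(\Psi_s^t)_\sharp\mu_s=\mu_t$ for all $s,t\in{]0,T[}$.

\smallskip\noindent
\textbf{Lagrangian description:}
Each $\gamma\in\mF$ solves $\dot\gamma(t)=X(\gamma(t),t)$ on $]0,T[$. We have $\psi_s^t(\tilde\mT_s)=\tilde\mT_t$, and $\mu_t$ is supported on $\mT_t$. There is a continuous family $(m_t)_{t\in[0,T]}$ of probability measures on $TM$ such that $m_t$ is concentrated on $\tilde\mT_t$, $\pi_\sharp m_t=\mu_t$ and $(\psi_s^t)_\sharp m_s=m_t$ for all $s,t\in[0,T]$.

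\smallskip\noindent
\textbf{Hamilton-Jacobi equation:}
The function $v:N\to\R$ is Lipschitz and $C^1$. It satisfies
$$
\partial_tv+H(x,\partial_xv,t)\leq0,
$$
with equality exactly on $\mT$. On $\mT$ we have $X=\partial_pH(x,\partial_xv,t)$.

\smallskip\noindent
\textbf{Uniqueness:}
For $0<s<t<T$, the only optimal plan between $\mu_s$ and $\mu_t$ for the cost $c_s^t$ is $(Id\times\Psi_s^t)_\sharp\mu_s$. In particular $C_s^t(\mu_s,\mu_t)=\int c_s^t(x,\Psi_s^t(x))\,d\mu_s(x)$.
\end{thmA}

\begin{addendum}
The vectorfield $X$ can be taken $K(\epsilon)$-Lipschitz on $N_\epsilon$ for all $\epsilon\in{]0,T/2[}$, where the decreasing function $K$ does not depend on $\mu_0$ and $\mu_T$.
\end{addendum}

The same $X$, $\mF$ and $v$ serve for all interpolations, of which there may be several. For instance, two antipodal Dirac masses on the circle, with $L=|\dot x|^2/2$, can be interpolated along either half circle.

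We construct $\mF$, $X$ and $v$ in Section \ref{HJ}, and describe the interpolations in Section \ref{OI}. The other results of \cite{BB} are neither used nor reproved.

\section{Hamilton-Jacobi equation}\label{HJ}

We fix a pair $(\phi_0,\phi_1)$ satisfying \eqref{pair} and \eqref{dual}. The measures play no other role in this section.

\subsection{Forward and backward solutions}

By \eqref{pair}, the quantity
$$
D(\gamma)=\phi_0(\gamma(0))+A_0^T(\gamma)-\phi_1(\gamma(T))
$$
is non-negative for every curve $\gamma:[0,T]\to M$. We define $\mF=\{\gamma:D(\gamma)=0\}$. Its elements are minimizing extremals. By Lemma \ref{cost} and the continuity of $D$, the set $\mF$ is compact for the $C^1$ topology. Let
$$
u(x,t)=\min_{\gamma(t)=x}\big(\phi_0(\gamma(0))+A_0^t(\gamma)\big),\qquad
\bu(x,t)=\max_{\gamma(t)=x}\big(\phi_1(\gamma(T))-A_t^T(\gamma)\big),
$$
and let $g=u-\bu$. Since the costs are continuous, both extrema are attained, and $u_t=u(\cdot,t)$ and $\bu_t=\bu(\cdot,t)$ are continuous on $M$. Note that $u_0=\phi_0$ and $\bu_T=\phi_1$.

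An extremal is called \emph{incoming} at $z\in N$ if it realizes $u(z)$, and \emph{outgoing} at $z$ if it realizes $\bu(z)$. By Tonelli's theorem both kinds exist at every point.

\begin{lem}\label{contact}
For $0\leq s<t\leq T$ we have
\begin{equation}\label{mixed}
\bu(y,t)-u(x,s)\leq c_s^t(x,y),
\end{equation}
with equality if and only if $(x,y)=(\gamma(s),\gamma(t))$ for some $\gamma\in\mF$. On $N$, the function $g$ is non-negative and vanishes exactly on $\mT$. A curve $\gamma\in\mF$ is both incoming and outgoing at each point $(\gamma(t),t)\in N$.
\end{lem}

\begin{proof}
Minimize $D$ among the curves with $\gamma(s)=x$ and $\gamma(t)=y$. The three pieces of the curve can be chosen independently, so the minimum is attained and equals $u(x,s)+c_s^t(x,y)-\bu(y,t)$. Likewise, the minimum of $D$ among the curves through $z\in N$ is $g(z)$, and a curve which attains it realizes both $u(z)$ and $\bu(z)$.
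\end{proof}

\subsection{The Lipschitz vectorfield}\label{field}

We view $N$ as a submanifold of $\R^{n+1}$, write $\nabla$ for the gradient on $N$, and set $\Pi(y,\tau)=(\Pi(y),\tau)$. For $z=(x,t)\in N$ and $\xi=(p,e)\in\R^n\times\R$, let
$$
\mH(z,\xi)=e+H(x,d\Pi_xp,t).
$$
This function is convex in $\xi$ and Lipschitz on bounded sets, and the Hamilton-Jacobi equation reads $\mH(z,\nabla u)=0$. If $\gamma$ is an extremal, the vector
$$
P_\gamma(t)=\big(p_\gamma(t),-H(\gamma(t),p_\gamma(t),t)\big)
$$
is tangent to $N$ at $z=(\gamma(t),t)$ and satisfies $\mH(z,P_\gamma(t))=0$.

\begin{lem}\label{support}
The incoming and outgoing extremals are uniformly bounded in $C^2$. For each $\epsilon\in{]0,T/2[}$ there are uniform constants $B=B(\epsilon)$ and $\rho=\rho(\epsilon)\in{]0,\epsilon/2]}$ such that, for $z=(x,t)\in N_\epsilon$ and $\zeta\in\R^{n+1}$ with $|\zeta-z|\leq\rho$,
\begin{align}
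u(\Pi\zeta)&\leq u(z)+P_\gamma(t)\cdot(\zeta-z)+B|\zeta-z|^2
&&\text{if $\gamma$ is incoming at $z$,}\label{up}\\
\bu(\Pi\zeta)&\geq \bu(z)+P_\gamma(t)\cdot(\zeta-z)-B|\zeta-z|^2
&&\text{if $\gamma$ is outgoing at $z$.}\label{down}
\end{align}
\end{lem}

\begin{proof}
Reversing time exchanges $u$ and $-\bu$, so we only treat an extremal $\gamma$ incoming at $z$. For a $C^1$ map $k:[0,t]\to\R^n$, the first variation formula reads
\begin{equation}\label{first}
\frac{d}{d\lambda}\Big|_{\lambda=0}A_0^t\big(\Pi(\gamma+\lambda k)\big)
=p_\gamma(t)\cdot k(t)-p_\gamma(0)\cdot k(0).
\end{equation}
Take $k(\sigma)=(1-\sigma/t)\,p_\gamma(0)$. Since $\gamma$ realizes $u(z)$, we get $|p_\gamma(0)|\leq\operatorname{Lip}\phi_0$. The uniform $C^2$ bound follows by completeness.

For $h\in\R^n$ with $|h|\leq\delta/T$, consider the curve $\gamma_h(\sigma)=\Pi(\gamma(\sigma)+\sigma h)$, and set
$$
\ell(h,\sigma)=L(\gamma_h(\sigma),\dot\gamma_h(\sigma),\sigma),\qquad
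a(h,\tau)=\phi_0(\gamma(0))+\int_0^\tau\ell(h,\sigma)\,d\sigma .
$$
The functions $\ell$, $\partial_\sigma\ell$, $\partial_h\ell$ and $\partial_h^2\ell$ are continuous and uniformly bounded. Hence $a$ is $C^2$, with uniformly bounded first and second derivatives. For $\rho$ small in terms of $\epsilon$, the function
$$
f(y,\tau)=a\Big(\frac{y-\gamma(\tau)}{\tau},\tau\Big)
$$
is therefore defined and $C^2$ on the ball of radius $\rho$ about $z$, with second derivatives bounded in terms of $\epsilon$. The curve used in $f(y,\tau)$ is at $\Pi(y)$ at time $\tau$. So $u\circ\Pi\leq f$, with equality at $z$. By \eqref{first}, $\partial_ha(0,t)=t\,p_\gamma(t)$, and thus
$$
\partial_yf(z)=p_\gamma(t),\qquad
\partial_\tau f(z)=L(x,\dot\gamma(t),t)-p_\gamma(t)\cdot\dot\gamma(t)=-H(x,p_\gamma(t),t).
$$
Taylor's formula for $f$ gives \eqref{up}.
\end{proof}

\begin{prop}\label{lip}
The functions $u$ and $\bu$ have the following properties.
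\begin{enumerate}
\item They are Lipschitz on $N$, and each solves the Hamilton-Jacobi equation at its points of differentiability.
\item Through each $z=(x,t)\in\mT$ passes exactly one curve $\gamma\in\mF$. Both functions are differentiable at $z$, with the same gradient $P(z):=P_\gamma(t)$, and $g(z')=O(|z'-z|^2)$ as $z'\to z$.
\item For each $\epsilon$ there is a uniform constant $B'(\epsilon)$ such that
$$
|\nabla u(z')-P(z)|\leq B'(\epsilon)\,|z'-z|
$$
whenever $z\in\mT\cap N_\epsilon$ and $u$ is differentiable at $z'\in N_\epsilon$. The same holds for $\bu$.
\end{enumerate}
\end{prop}

\begin{proof}
By symmetry it is enough to prove points 1 and 3 for $u$.

1. Let $R$ be a uniform bound on $|P_\gamma|$ for incoming extremals. Applying \eqref{up} along finer and finer subdivisions of a path shows that $u$ is $R$-Lipschitz for the length distance of $N$. If $u$ is differentiable at $z$, then \eqref{up} forces $\nabla u(z)=P_\gamma(t)$ for any $\gamma$ incoming at $z$. Hence $\mH(z,\nabla u(z))=0$.

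2. Let $\gamma\in\mF$ pass through $z$, and set $\Lambda(\zeta)=u(z)+P_\gamma(t)\cdot(\zeta-z)$. Lemmas \ref{contact} and \ref{support} give, for $|\zeta-z|\leq\rho$,
\begin{equation}\label{sandwich}
\Lambda(\zeta)-B|\zeta-z|^2\leq\bu(\Pi\zeta)\leq u(\Pi\zeta)\leq\Lambda(\zeta)+B|\zeta-z|^2 .
\end{equation}
This proves the claims on $u$, $\bu$ and $g$. In particular $p_\gamma(t)=\partial_xu(z)$, which determines the extremal $\gamma$.

3. Let $r=|z'-z|$. As the gradients are bounded by $R$, we may assume $0<r\leq\rho/2$. Take a unit vector $\omega\in\R^{n+1}$ and put $\zeta=z'+r\omega$. We use \eqref{sandwich}, then \eqref{up} at $z'$, then \eqref{sandwich} again:
\begin{align*}
\Lambda(z')+rP(z)\cdot\omega-4Br^2\leq u(\Pi\zeta)
&\leq u(z')+r\nabla u(z')\cdot\omega+Br^2\\
&\leq\Lambda(z')+r\nabla u(z')\cdot\omega+2Br^2 .
\end{align*}
Since $\omega$ is arbitrary, $|\nabla u(z')-P(z)|\leq6Br$.
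\end{proof}

We can now define $X$. The velocity of the curve of $\mF$ through $z=(x,t)\in\mT$ is
$$
Y(z)=\partial_pH(x,\partial_xu(z),t).
$$
The map $Y:\mT\to\R^n$ is uniformly bounded. By point 3 with $z'\in\mT$, it is Lipschitz on each $\mT\cap N_\epsilon$, with a uniform constant depending on $\epsilon$. Fix, independently of the measures, a smooth locally finite partition of unity $(\chi_j)$ on $]0,T[$, with $\chi_j$ supported in some $[\epsilon_j,T-\epsilon_j]$. Extend each coordinate of $Y$ from $\mT\cap N_{\epsilon_j}$ to $N$, keeping its bound and its Lipschitz constant (see the appendix). Call the resulting map $Y_j$, and set
$$
X(x,t)=\sum_j\chi_j(t)\,d\Pi_x\,Y_j(x,t).
$$
This is a bounded vectorfield, equal to $Y$ on $\mT$. Only finitely many terms occur on $N_\epsilon$, so $X$ is Lipschitz there with a uniform constant $K(\epsilon)$. The sets $N_\epsilon$ being nested, $K$ can be taken decreasing. This is the bound of the Addendum.

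Since $M$ is compact, the flow of $X$ is defined for all times in $]0,T[$. The curves of $\mF$ are integral curves of $X$, hence
\begin{equation}\label{flow}
\Psi_s^t(\gamma(s))=\gamma(t)\qquad\text{for }\gamma\in\mF\text{ and }s,t\in{]0,T[}.
\end{equation}

\subsection{An explicit $C^1$ sub-solution}

Let $G\subset N$ be the set where $u$ and $\bu$ are both differentiable. It contains $\mT$, and it has full measure by Rademacher's theorem.

\begin{lem}\label{strict}
The Lipschitz function $w=(1-t/T)\,u+(t/T)\,\bu$ satisfies
\begin{equation}\label{margin}
\mH(z,\nabla w(z))\leq-g(z)/T\qquad\text{for all }z\in G.
\end{equation}
If $z_0\in\mT$, then $\nabla w(z)=P(z_0)+O(|z-z_0|)$ for $z\in G$ near $z_0$.
\end{lem}

\begin{proof}
On $G$ we have
$$
\nabla w=\Big(1-\frac tT\Big)\nabla u+\frac tT\,\nabla\bu-\Big(0,\frac gT\Big).
$$
By convexity, $\mH(z,\cdot)$ is non-positive at the sum of the first two terms. The last term lowers its value by $g/T$. The second claim follows from points 2 and 3 of Proposition \ref{lip}.
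\end{proof}

\begin{prop}\label{smooth}
There is a Lipschitz $C^1$ function $v:N\to\R$ such that $\nabla v=P$ on $\mT$ and
$$
\mH(z,\nabla v(z))\leq-\frac{g(z)}{2T}\qquad\text{for all }z\in N.
$$
\end{prop}

\begin{proof}
Let $\kappa$ be a smooth probability density supported in the unit ball of $\R^{n+1}$, and let $b(x,t)=\min(\delta,t,T-t)$. For $z\in N$ and $0\leq r<b(z)$, set
$$
W(z,r)=\int w(z_y)\,\kappa(y)\,dy,\qquad\text{where } z_y=\Pi(z+ry).
$$
We have $|z_y-z|\leq2r$ and $W(z,0)=w(z)$. The function $W$ is Lipschitz because $w\circ\Pi$ is. It is smooth where $r>0$, being a convolution of $w\circ\Pi$ with a smooth kernel. For $r>0$, the point $z_y$ lies in $G$ for almost every $y$, because $\Pi$ is a submersion. Differentiating under the integral, we get
\begin{equation}\label{gradW}
\begin{split}
\nabla_zW(z,r)&=\int d\Pi_z\,(d\Pi_{z+ry})^*\,\nabla w(z_y)\,\kappa(y)\,dy\\
&=\int\nabla w(z_y)\,\kappa(y)\,dy+O(r).
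\end{split}
\end{equation}
Indeed, both matrices are within $O(r)$ of the orthogonal projection $d\Pi_{z_y}$, which fixes $\nabla w(z_y)$.

\smallskip\noindent
\textbf{Choice of the radius.}
Let $\alpha\in{]0,1]}$. Take smooth functions $\theta_j\geq0$, $j\geq1$, with compact support in the open set $N\setminus\mT=\{g>0\}$, such that the sets $\{\theta_j>0\}$ cover it. After multiplying them by small constants, we have $\theta_j+|\nabla\theta_j|\leq2^{-j}\min(\alpha g,b/2)$. Their sum $r(z)$ is then $C^1$, vanishes exactly on $\mT$, and satisfies
$$
r<b,\qquad r+|\nabla r|\leq\alpha g.
$$
We claim that $v(z)=W(z,r(z))$ has the required properties when $\alpha$ is small.

\smallskip\noindent
\textbf{Outside $\mT$.}
Here $v$ is $C^1$. Since $\partial_rW$ is bounded, \eqref{gradW} gives
\begin{equation}\label{gradv}
\nabla v(z)=\int\nabla w(z_y)\,\kappa(y)\,dy+O(\alpha g(z)),
\qquad |z_y-z|\leq2\alpha g(z),
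\end{equation}
with a constant independent of $z$ and $\alpha$. In particular $\nabla v$ is bounded. We apply Jensen's inequality and then \eqref{margin}, using that $\mH$ is Lipschitz on bounded sets and that $g$ is Lipschitz:
$$
\mH(z,\nabla v(z))
\leq\int\mH(z_y,\nabla w(z_y))\,\kappa(y)\,dy+O(\alpha g(z))
\leq-\frac{g(z)}T+O(\alpha g(z)).
$$
We fix $\alpha$ so small that the last error term is at most $g(z)/(2T)$.

\smallskip\noindent
\textbf{At a point $z_0\in\mT$.}
We have $v(z)-w(z)=O(g(z))=O(|z-z_0|^2)$. Hence $v$ is differentiable at $z_0$, with $\nabla v(z_0)=\nabla w(z_0)=P(z_0)$, and $\mH(z_0,\nabla v(z_0))=0$. Moreover,
$$
\nabla v(z)=P(z_0)+O(|z-z_0|)
$$
for all $z$ near $z_0$. This follows from \eqref{gradv} and Lemma \ref{strict} if $z\notin\mT$, and from point 3 of Proposition \ref{lip} if $z\in\mT$.

Thus $v$ is $C^1$ on $N$. Its gradient is bounded, so it is Lipschitz.
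\end{proof}

The function $\mH(z,\nabla v(z))$ is zero on $\mT$ and negative elsewhere. On $\mT$ we have $\partial_xv=\partial_xu$, so that $X=\partial_pH(x,\partial_xv,t)$. This is the Hamilton-Jacobi part of Theorem A.

\section{Optimal plans and interpolations}\label{OI}

It remains to show that the mass travels along $\mF$. We denote by $e_t:\mF\to M$ the evaluation map $\gamma\mapsto\gamma(t)$.

\subsection{Characterization of interpolations}

\begin{lem}\label{lift}
Let $0\leq s<t\leq T$, and let $\nu,\nu'$ be probability measures on $M$ such that
$$
\int\bu_t\,d\nu'-\int u_s\,d\nu\geq C_s^t(\nu,\nu').
$$
Then each optimal plan $\eta$ between them for the cost $c_s^t$ has the form $(e_s,e_t)_\sharp Q_\eta$, where $Q_\eta$ is a probability measure on $\mF$.
\end{lem}

\begin{proof}
The hypothesis forces equality in \eqref{mixed} $\eta$-almost everywhere. By Lemma \ref{contact}, $\eta$ is concentrated on the image of the compact set $\mF$ under the continuous map $(e_s,e_t)$. It therefore lifts to $\mF$ (see the appendix).
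\end{proof}

\begin{prop}\label{char}
There is a probability measure $Q$ on $\mF$ with $(e_0)_\sharp Q=\mu_0$ and $(e_T)_\sharp Q=\mu_T$. The interpolations between $\mu_0$ and $\mu_T$ are exactly the families $\mu_t=(e_t)_\sharp Q$ given by such measures. For $0<s<t<T$, the plan $(e_s,e_t)_\sharp Q$ is the only optimal plan between $\mu_s$ and $\mu_t$.
\end{prop}

\begin{proof}
By \eqref{dual}, Lemma \ref{lift} applies to $\mu_0$ and $\mu_T$ with $(s,t)=(0,T)$. This gives the existence of $Q$.

Given any such $Q$, put $\mu_t=(e_t)_\sharp Q$, and let $s<t$. By \eqref{mixed}, every plan between $\mu_s$ and $\mu_t$ costs at least $\int\bu_t\,d\mu_t-\int u_s\,d\mu_s$, and $(e_s,e_t)_\sharp Q$ costs exactly that. As the curves of $\mF$ are minimizing, we get
$$
C_s^t(\mu_s,\mu_t)=\int_{\mF}A_s^t(\gamma)\,dQ(\gamma).
$$
The right-hand side is additive in the time interval, so $(\mu_t)$ is an interpolation.

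Conversely, let $(\mu_t)$ be an interpolation, and let $0\leq s<t\leq T$. The definitions of $u$ and $\bu$ give
$$
\int u_s\,d\mu_s\leq\int\phi_0\,d\mu_0+C_0^s(\mu_0,\mu_s),\qquad
\int\bu_t\,d\mu_t\geq\int\phi_1\,d\mu_T-C_t^T(\mu_t,\mu_T).
$$
Subtracting and using \eqref{dual}, we find
\begin{align*}
\int\bu_t\,d\mu_t-\int u_s\,d\mu_s
&\geq C_0^T(\mu_0,\mu_T)-C_0^s(\mu_0,\mu_s)-C_t^T(\mu_t,\mu_T)\\
&=C_s^t(\mu_s,\mu_t).
\end{align*}
By Lemma \ref{lift}, each optimal plan $\eta$ between $\mu_s$ and $\mu_t$ lifts to a measure $Q_\eta$ on $\mF$.

For $0<\sigma<T$, the map $e_\sigma$ is injective by point 2 of Proposition \ref{lip}. Since $\mF$ is compact, $e_\sigma$ is a homeomorphism onto its image, and a measure on $\mF$ is determined by its image under $e_\sigma$. In particular, the lifts $Q_\eta$ obtained when $s=T/2$ or $t=T/2$ are all equal to one measure $Q$. This measure satisfies $(e_t)_\sharp Q=\mu_t$ for every $t\in[0,T]$. Finally, if $0<s<t<T$ and $\eta$ is optimal between $\mu_s$ and $\mu_t$, then $Q_\eta$ and $Q$ have the same image under $e_s$. Hence $Q_\eta=Q$ and $\eta=(e_s,e_t)_\sharp Q$.
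\end{proof}

\subsection{End of the proof of Theorem A}

The objects $\mF$, $X$ and $v$ were built from $(\phi_0,\phi_1)$ alone. Section \ref{HJ} established the regularity of $X$, the Addendum, the equation $\dot\gamma=X(\gamma,t)$ for $\gamma\in\mF$, and the Hamilton-Jacobi part. By Proposition \ref{char}, interpolations exist, and each has the form $\mu_t=(e_t)_\sharp Q$.

By \eqref{flow} we have $\Psi_s^t\circ e_s=e_t$ for $s,t\in{]0,T[}$. Hence
$$
(\Psi_s^t)_\sharp\mu_s=\mu_t
\qquad\text{and}\qquad
(Id\times\Psi_s^t)_\sharp\mu_s=(e_s,e_t)_\sharp Q.
$$
The first identity is the Eulerian description. The second, with Proposition \ref{char}, gives the uniqueness statement.

For the Lagrangian description, let $\tilde e_t(\gamma)=(\gamma(t),\dot\gamma(t))$ and $m_t=(\tilde e_t)_\sharp Q$. This family is continuous because $\tilde e_t(\gamma)$ is continuous in $(t,\gamma)$. The measures $m_t$ and $\mu_t$ are supported on the compact sets $\tilde\mT_t=\tilde e_t(\mF)$ and $\mT_t=e_t(\mF)$. The remaining claims follow from $\pi\circ\tilde e_t=e_t$ and $\psi_s^t\circ\tilde e_s=\tilde e_t$. \qed

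\appendix
\section{Notations and elementary facts}

\begin{itemize}
\item The map $\pi:TM\to M$ is the canonical projection. Measures are Borel, $F_\sharp\mu$ is the image of $\mu$ under $F$, and spaces of measures carry the weak topology.

\item Lipschitz constants refer to the Euclidean distance. On $M$ and on $N$ it is equivalent to the length distance. Measuring $X$ in a fixed finite atlas, as in \cite{BB}, changes $K(\epsilon)$ only by uniform constants, since $X$ is uniformly bounded.

\item Let $f$ be a $K$-Lipschitz real function on a subset $S$ of a metric space, with $|f|\leq R$. McShane's formula $z\mapsto\inf_{z'\in S}\big(f(z')+K\,d(z,z')\big)$, truncated at $\pm R$, extends $f$ with the same two bounds.

\item If $F:E\to E'$ is a continuous surjection between compact metric spaces, every probability measure on $E'$ is the image of one on $E$. Indeed, the set of images is weakly compact, and it contains the finitely supported probability measures, which are dense.
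\end{itemize}

\small
\begin{thebibliography}{99}

\bibitem{Be}
P. Bernard, \emph{Existence of $C^{1,1}$ critical sub-solutions of the Hamilton-Jacobi equation on compact manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{40} (2007), 445--452. Corrected version: arXiv:math/0512018.

\bibitem{BB}
P. Bernard and B. Buffoni, \emph{Optimal mass transportation and Mather theory}, J. Eur. Math. Soc. \textbf{9} (2007), 85--121.

\bibitem{BZ}
P. Bernard and M. Zavidovique, \emph{Regularization of subsolutions in discrete weak KAM theory}, arXiv:1203.2969.

\bibitem{CS}
P. Cannarsa and C. Sinestrari, \emph{Semiconcave functions, Hamilton-Jacobi equations, and optimal control}, Birkh\"auser, 2004.

\bibitem{Fa}
A. Fathi, \emph{Weak KAM theorem in Lagrangian dynamics}, lecture notes.

\bibitem{FF}
A. Fathi and A. Figalli, \emph{Optimal transportation on non-compact manifolds}, Israel J. Math. \textbf{175} (2010), 1--59.

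\bibitem{FS}
A. Fathi and A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton-Jacobi equation}, Invent. Math. \textbf{155} (2004), 363--388.

\bibitem{HPR}
M. Hinterm\"uller, K. Papafitsoros and C. N. Rautenberg, \emph{Variable step mollifiers and applications}, arXiv:1910.02751.

\bibitem{Mas}
D. Massart, \emph{Subsolutions of time-periodic Hamilton-Jacobi equations}, arXiv:math/0604217.

\bibitem{Ma}
J. N. Mather, \emph{Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. \textbf{207} (1991), 169--207.

\bibitem{Me}
A. Metsch, \emph{A Lorentzian Lasry-Lions regularization theorem}, arXiv:2606.23976.

\bibitem{Vi}
C. Villani, \emph{Optimal transport, old and new}, Grundlehren Math. Wiss. 338, Springer, 2009.

\end{thebibliography}

\end{document}
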